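# Transition to chaos and escape in a fully coupled two degrees of freedom quarter-car model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a quarter-car model with a softening suspension on a harmonic road, without decoupling the sprung and unsprung masses. For long road waves we prove a criterion for chaos that requires no small vehicle parameter. Below one critical road acceleration every motion escapes or becomes periodic. Between a second one and the fold of the static characteristic there is a horseshoe with entropy at least $2\ln(1+\sqrt2)$ per period. The two critical values coincide if the first saddle connection is transversal. An explicit inequality guarantees a nonempty chaotic window for every mass ratio and every positive tyre damping. We also show that the Melnikov curve proposed earlier for this model fails for weak suspension damping, and we derive the missing term for a heavy wheel.

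## 1 Introduction

Analytical estimates of the road amplitude that makes a vehicle vibrate chaotically come mostly from single degree of freedom (DOF) models. Li et al. [1] and Litak et al. [2] applied the Melnikov method to such models. Chaos in models with more DOF was examined numerically, for example by Zhu and Ishitobi [3]. Escape from two DOF potential wells was studied by asymptotic and numerical methods by Engel et al. [4].

Borowiec and Litak [5] included the unsprung mass in the Melnikov analysis. They treated the action of the suspension on the wheel as static, which decouples the equations. The result was a critical amplitude $a=\eta C_1$, where $C_1$ is the suspension damping and $\eta$ does not depend on it. However, the neglected coupling is proportional to the ratio of the sprung to the unsprung mass, which equals 5 in their example. In the coupled system a passage between the saddles transfers energy to the wheel, and the tyre dissipates it.

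Slow excitation offers another approach. Kurland and Levi [6], Battelli and Palmer [7], Gedeon et al. [8] and Boscaggin et al. [9] obtained heteroclinic or chaotic motions of slowly varying systems from connecting orbits of the frozen system. We use this idea together with the method of stretching along paths of Papini and Zanolin [10]. The difficulty is that our frozen system is four-dimensional and dissipative, and no connecting orbit is known in advance. We obtain one from the momentum balance of the sprung mass and a barrier estimate that involves neither the wheel mass nor the tyre damping. To our knowledge this gives the first proof of chaos in this model at an arbitrary mass ratio.

The paper has four sections. In Sec. 2 we introduce the model, study its global bifurcations and state the principal result (Theorem 1). There we also correct the Melnikov curve (Theorem 2). The regular and chaotic motions are analysed in Sec. 3, which completes the proof. Sec. 4 contains the conclusions.

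## 2 The model and global bifurcations

### 2.1 Equations of motion and escape

Let $x_1,x_2$ be the displacements of the sprung and unsprung masses, $y=x_1-x_2$, and let $x_0$ be the road profile. The equations of [5] are

$$
\begin{aligned}
m_1\ddot x_1&=-(c_1\dot y+\alpha_1y+\beta_1y^3),\\
m_2\ddot x_2+c_2(\dot x_2-\dot x_0)+\alpha_2(x_2-x_0)&=c_1\dot y+\alpha_1y+\beta_1y^3,
\end{aligned}
$$

with $\beta_1<0$. We measure time in units of $\sqrt{m_1/\alpha_1}$ and length in units of $\sqrt{\alpha_1/|\beta_1|}$, and put

$$
m=\frac{m_2}{m_1},\quad n=1+m,\quad k=\frac{\alpha_2}{\alpha_1},\quad c=\frac{c_1}{\sqrt{m_1\alpha_1}},\quad d=\frac{c_2}{\sqrt{m_1\alpha_1}} .
$$

Throughout, $m,k,d>0$ and $c\ge0$. For $x_0=a\sin\omega t$ and $\xi_i=x_i-x_0$ we obtain, with no approximation,

$$
\ddot\xi_1=F-u,\qquad m\ddot\xi_2+d\dot\xi_2+k\xi_2=u+mF, \tag{1}
$$

where

$$
u=f(y)+c\dot y,\qquad f(y)=y-y^3,\qquad F=A\sin\omega t,\qquad A=a\omega^2 .
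$$

Thus $A$ is the amplitude of the road acceleration. We write $z=(\xi_1,\xi_2,\dot\xi_1,\dot\xi_2)$. Eq. (1) is invariant under $(z,F)\mapsto(-z,-F)$.

**Lemma 1.** *Let the load be harmonic or constant with $|F|\le1$, and let $c$ range over a bounded interval. There are open sets $T_+\subset\{y>2\}$ and $T_-=-T_+$ such that, uniformly in the load and in $c$:*

*(a) $T_\pm$ are forward invariant, and $|y|\to\infty$ in them, in finite or infinite time;*

*(b) solutions starting in a given bounded set stay in a fixed compact set until they enter $T_+\cup T_-$;*

*(c) all solutions bounded on $\mathbb R$ lie in a fixed compact set.*

We say that a solution *escapes* if it enters $T_+\cup T_-$.

*Proof.* Put $X=(\xi_1+m\xi_2)/n$, $Y=\dot\xi_1+m\dot\xi_2+d\xi_2$ and $\zeta=(X,Y)$. Then $\xi_2=X-y/n$, and Eq. (1) becomes

$$
\dot X=\frac{Y-d\xi_2}{n},\qquad \dot Y=nF-k\xi_2,\qquad m\ddot y+\Big(nc+\frac dn\Big)\dot y+nf(y)=\rho, \tag{2}
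$$

where $\rho=d\dot X+k\xi_2$. The first two equations form an asymptotically stable linear system driven by $y$ and $F$. In a suitable Euclidean norm there are therefore $\gamma,C>0$ with

$$
\frac{\mathrm d}{\mathrm dt}|\zeta|\le-\gamma|\zeta|+C(1+|y|),\qquad |\rho|\le C(|\zeta|+|y|).
$$

Let $\kappa=3C/\gamma$. Choose $R\ge2$ so that $n(y^3-y)\ge(C\kappa+C+1)y$ for $y\ge R$, and define

$$
T_+=\{y>R,\ \dot y>0,\ |\zeta|<\kappa y\}.
$$

On the closure of $T_+$ we have

$$
m\ddot y+(nc+d/n)\dot y\ge y. \tag{3}
$$

Hence $\dot y$ cannot fall to zero. Where $|\zeta|=\kappa y$, the norm $|\zeta|$ strictly decreases. So $T_+$ is forward invariant. By Eq. (3), $y\to\infty$ if the solution is global. If it is not global, $y$ is unbounded by Eq. (2). This proves (a).

For (b), take $R_1>\max(R,|y(0)|,|\zeta(0)|/\kappa)$. While $|y|\le R_1$ we have $|\zeta|\le\max(|\zeta(0)|,2CR_1/\gamma)<\kappa R_1$. When $|y|$ first reaches $R_1$, the solution is thus in $T_\pm$, or enters it at once by Eq. (3). Before that time $y$ and $\zeta$ are bounded, and so is $\dot y$, because the last equation in (2) has damping at least $d/n$.

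For (c), suppose that $S=\sup|y|>R$. Then $|\zeta|\le2CS/\gamma<\kappa S$. After passing to a limit of time translates and using the symmetry, we may assume that $y(0)=S$ and $\dot y(0)=0$. Eq. (3) gives $\ddot y(0)>0$, which is impossible at a maximum. Hence $|y|\le R$, and the other variables are bounded as before. ∎

### 2.2 The frozen system

Let $F$ now be constant, with $0\le F<F_f:=2/(3\sqrt3)$. The equation $f(y)=F$ has roots $y_-<y_0<y_+$, which give equilibria $z_-,z_0,z_+$. At the fold load $F_f$ the last two merge. Put

$$
q=\xi_2-\frac{nF}{k},\qquad U(y)=\frac{y^2}2-\frac{y^4}4-Fy .
$$

The energy and its derivative are

$$
E=\tfrac12\dot\xi_1^2+\tfrac12m\dot\xi_2^2+\tfrac12kq^2+U(y),\qquad \dot E=-c\dot y^2-d\dot q^2 . \tag{4}
$$

**Lemma 2.** *(a) $E$ strictly decreases along nonconstant solutions. A solution bounded in one time direction tends to an equilibrium in that direction.*

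*(b) The point $z_0$ is a hyperbolic sink. The points $z_\pm$ are hyperbolic saddles with one unstable direction, along which $y$ varies.*

*(c) $U(y_-)\ge U(y_+)>U(y_0)$.*

*(d) A solution with $E<U(y_+)$ tends to $z_0$ if $y_-<y<y_+$, and enters $T_+$ if $y>y_+$.*

*Statement (a), and statement (b) for $z_-$, also hold at $F=F_f$.*

*Proof.* If $E$ is constant on an interval, then $\dot q=0$, so $u$ and $\ddot y=\ddot\xi_1$ are constant. A polynomial $y$ for which $f(y)+c\dot y$ is constant is itself constant. LaSalle's principle now gives (a).

The same argument applies to the linearization wherever $f'\ne0$, and it excludes eigenvalues on the imaginary axis. The quadratic part of $E$ is then positive on the stable subspace and negative on the unstable one. Its only possible negative term is the one containing $f'$. This gives (b).

The difference $U(y_-)-U(y_+)$ vanishes at $F=0$ and has derivative $y_+-y_->0$ with respect to $F$. Since $y_0$ is the minimum of $U$ on $[y_-,y_+]$, (c) follows. In (d) the planes $y=y_\pm$ cannot be reached, because $E\ge U(y)$. The claim follows from (a) and Lemma 1. ∎

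Let $\Gamma_F$ be the branch of the unstable manifold $W^u(z_-)$ directed towards the well. By Eq. (4), $y>y_-$ on all of $\Gamma_F$. So exactly one of three things happens: $\Gamma_F$ is *captured* by $z_0$, it *connects* to $z_+$, or it *escapes* into $T_+$. Finite pieces of $\Gamma_F$ depend continuously on $F$ and $c$, so capture and escape are open conditions. We define the critical loads

$$
F_c=\inf\{F:\Gamma_F\text{ is not captured}\},\qquad F_e=\inf\{F:\Gamma_F\text{ escapes}\},
$$

where $F$ ranges over $[0,F_f)$ and the infimum of the empty set is taken to be $F_f$. By Lemma 2(d), $\Gamma_0$ is captured. Hence

$$
0<F_c\le F_e\le F_f .
$$

If $F_c<F_f$, then $\Gamma_{F_c}$ is a connection. For nearby loads $\Gamma_F$ passes close to $z_+$ and, unless it connects, follows one branch of $W^u(z_+)$. By Lemma 2(d) one of these branches is captured and the other escapes. Therefore $F_c=F_e$ whenever $\Gamma_F$ crosses the stable manifold of $z_+$ as $F$ passes $F_c$, in particular when it does so transversally.

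The main step is to show that $F_e<F_f$.

**Proposition 1.** *For any $m,k,d>0$ we have $F_e<F_f$ for all sufficiently small $c\ge0$. If $k>1/2$, then $F_e<F_f$ for all $m,d>0$ whenever*

$$
c^2\le\frac32\,\frac{(1-\delta)^2}{1+6\delta},\qquad \delta=\frac1{\sqrt{2k}} . \tag{5}
$$

*Proof.* By openness it suffices to prove that $\Gamma_F$ escapes at $F=F_f$. Suppose that it does not. It then runs from $y=-2/\sqrt3$ to the degenerate equilibrium with $y=1/\sqrt3$. Put

$$
w=\frac{y+2/\sqrt3}{\sqrt3},\qquad x=w+\frac q{\sqrt3},\qquad s=1-w .
$$

Both $x$ and $w$ run from 0 to 1, $\dot x$ vanishes at both ends, and $w>0$ throughout. The equation of the sprung mass reads

$$
\ddot x+c\dot w=3ws^2 .
$$

Integration gives the momentum balance

$$
c=\int_{-\infty}^{\infty}3ws^2\,\mathrm dt>0 .
$$

This is a contradiction for $c=0$, and openness in $c$ proves the first assertion.

Now let $c>0$ satisfy Eq. (5). Define $j(t)>0$ by $cj^2=\int_t^\infty3ws^2\,\mathrm dt$. The integral is positive because $w$ is analytic and nonconstant. Then $j<1$, $j(-\infty)=1$, and

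$$
\dot x=c(s-j^2),\qquad \frac{\mathrm dj}{\mathrm dt}=-\frac{3ws^2}{2cj}.
$$

The inequality $E\le U(y_-)$ gives, for $0<w\le1$,

$$
k(x-w)^2\le2\int_0^w3v(1-v)^2\,\mathrm dv\le\min\big(3w^2,\tfrac12\big).
$$

With $b=1-\delta$ and $L=(1+\sqrt6\,\delta)/b$, it follows that

$$
x/b\le Lw,\qquad s\ge b-x\qquad(0<w\le1). \tag{6}
$$

Consider $H=j-1+x/b$, for which

$$
\dot H=-\frac{3ws^2}{2cj}+\frac cb(s-j^2).
$$

We claim that $\dot H<0$ at any instant when either $H=0$, or $H\ge0$ and $s\ge b$.

This is clear if $s\le j^2$. Otherwise $0<w<1$, and we set $\mu_1=j/s$ and $\mu_2=(1-j)/w$. From $H\ge0$ and Eq. (6) we get $\mu_2\le L$. We also have $\mu_1\le1/b$: this follows from Eq. (6) if $H=0$, and from $j<1$ if $s\ge b$. Next,

$$
\Theta:=\frac{j(s-j^2)}{ws^2}=\mu_1\mu_2+\mu_1^2(\mu_2-1),\qquad \mu_1s+\mu_2w=s+w .
$$

If $\mu_1\le1$, then $\mu_2\ge1$ and $\Theta\le2\mu_2-1$. If $\mu_1>1$, then $\mu_2<1$ and $\Theta\le\mu_1$. In both cases

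$$
\Theta\le2L-1=\frac{1+(1+2\sqrt6)\delta}{b}<\frac{1+6\delta}{b}\le\frac{3b}{2c^2}.
$$

Since $\dot H=\dfrac{cws^2}{bj}\Big(\Theta-\dfrac{3b}{2c^2}\Big)$, the claim is proved.

As $t\to-\infty$ we have $H\to0$ and $s\to1$, so $s\ge b$ at all early times. If $H\ge0$ at such a time, the claim makes $H$ strictly decreasing on the whole preceding half-line, contrary to $H(-\infty)=0$. Thus $H<0$ at early times. By the claim again, $H$ has no first zero. Consequently $x<b(1-j)<b<1$ for all $t$, which contradicts $x\to1$. ∎

For a stiff tyre both critical loads have a closed-form limit.

**Proposition 2.** *Fix $c>0$. As $k\to\infty$, uniformly in $m,d>0$, both $F_c$ and $F_e$ tend to*

$$
F_H=\frac{\sqrt2\,c}{3}\Big(1-\frac{2c^2}{9}\Big)\quad\text{if }c^2<\tfrac32,\qquad F_H=F_f\quad\text{if }c^2\ge\tfrac32 . \tag{7}
$$

In particular, the window closes for $c^2\ge3/2$, so the bound (5) is sharp in this limit.

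*Proof.* The planar equation $\ddot y+c\dot y+f(y)=F$ is the travelling wave equation for Nagumo's model. It has a connection from $y_-$ to $y_+$ only for $c=3y_0/\sqrt2$, namely Huxley's front $\dot y=(y-y_-)(y_+-y)/\sqrt2$. Its inner unstable branch passes $y_+$ for smaller $c$ and is captured for larger $c$ [11, 12]. As $F=f(y_0)$, this branch is captured for $F<F_H$ and passes the barrier for $F>F_H$.

Take a sequence with $k\to\infty$, arbitrary $m,d$, and $F\to\bar F\in[0,F_f)$, where $\bar F\ne F_H$. It suffices to show that $\Gamma_F$ eventually has the same fate as the planar branch at $\bar F$.

Put $\tilde y=y+q$ and $J=\dot\xi_1+c\dot{}\,\!y\big|_{\dot y\to y}$, that is, $J=\dot\xi_1+cy$. On $\Gamma_F$,

$$
\dot{\tilde y}=J-cy,\qquad \dot J=F-f(y),\qquad \dot\xi_1^2+k(\tilde y-y)^2\le2\big(U(y_-)-U(y)\big).
$$

While $y$ stays bounded, $(\tilde y,J)$ is therefore bounded and solves the planar system up to an error $O(k^{-1/2})$ that does not depend on $m,d$.

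Let $t=0$ be the first time at which $y=-1/2$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly on $t\le0$ to a planar solution with $y_-\le y\le-1/2$ and $y(0)=-1/2$. This solution is the inner branch. Gronwall's inequality extends the convergence to every compact interval on which that branch exists.

By Eq. (4), $E(t)\le U(y_-)-c\int_{-\infty}^t\dot y^2\,\mathrm dt$. The integral is lower semicontinuous under this convergence, so $\limsup E(t)$ is at most the planar energy at time $t$. The planar energy eventually drops below $U(y_+)$. In the captured case it tends to $U(y_0)$, and in the other case $\int\dot y\,\mathrm dy$ diverges. Applying Lemma 2(d) at such a time finishes the proof. ∎

### 2.3 The criterion for chaos

We return to the harmonic load. The response is called *regular* if there are exactly three periodic solutions, a sink $p_0$ and two saddles $p_\pm$, every solution escapes or tends to one of them, and the saddles have no homoclinic or heteroclinic orbits.

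**Theorem 1.** *Let $m,k,d>0$ and $c\ge0$.*

*(i) If $0<A<F_c$, the response is regular for all sufficiently small $\omega$.*

*(ii) If $F_e<A<F_f$, then for all sufficiently small $\omega$ the period map has a compact invariant set with topological entropy at least $2\ln(1+\sqrt2)$. The half-period map, composed with $z\mapsto-z$, is semiconjugate on this set to the edge shift with matrix*

$$
\begin{pmatrix}2&1\\1&0\end{pmatrix}.
$$

*Every finite itinerary is followed both by motions that later tend to $p_0$ and by motions that later escape. The interval $(F_e,F_f)$ is nonempty under the conditions of Proposition 1.*

*(iii) For every $\bar c>0$ there is $A_0=A_0(m,k,d,\bar c)>0$ such that the response is regular for all $\omega>0$, all $c\in[0,\bar c]$ and all $0<a\omega^2\le A_0$.*

The proof is given in Sec. 3.

The right side of Eq. (5) increases with $k$. For $k\ge1$ it admits every $c\le0.156$, which includes the vehicle of [5] ($m=1/5$, $k=1$ or $1.5$, $c=0.001$). For $k\ge10$ it admits every $c\le0.62$, that is, damping ratios $c/2$ up to $0.31$.

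Part (iii) disproves the proportionality $a=\eta C_1$ of [5]. Fix any frequency and let the suspension damping tend to zero. That critical amplitude then tends to zero, whereas the saddles of Eq. (1) remain unconnected for all $a\le A_0/\omega^2$.

### 2.4 The corrected Melnikov curve

The decoupling in [5] is justified to leading order when the wheel is heavy. Even then the Melnikov function contains a further term. Define

$$
D=\frac{2\sqrt2}{3}\,c+2\pi d\int_0^\infty\frac{\nu^6\,\mathrm d\nu}{\sinh^2(\pi\nu/\sqrt2)\,\big[(k-m\nu^2)^2+d^2\nu^2\big]},
$$

$$
a_M=\frac{D\,\sinh(\pi\omega/\sqrt2)}{\sqrt2\,\pi\omega^3}\sqrt{\frac{(k-m\omega^2)^2+d^2\omega^2}{k^2+d^2\omega^2}} . \tag{8}
$$

**Theorem 2.** *Fix $\omega$, $k/m$, $d/m$, $mc$ and $ma$, so that $a/a_M$ is fixed, and let $m$ be sufficiently large. If $a>a_M$, the saddle orbits form a transversal heteroclinic cycle and there is a Smale horseshoe. If $a<a_M$, there is no heteroclinic orbit near either unperturbed separatrix.*

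*Proof.* With $\epsilon=1/m$, write $k=\hat k/\epsilon$, $d=\hat d/\epsilon$, $c=\epsilon\hat c$ and $A=\epsilon\hat A$. Eq. (1) becomes

$$
\ddot y+f(y)=F-c\dot y-\ddot\xi_2,\qquad \ddot\xi_2+\hat d\dot\xi_2+\hat k\xi_2=\epsilon u+F .
$$

At $\epsilon=0$ the hyperbolic saddles are joined by $y^*=\tanh(t/\sqrt2)$, $\xi_2=0$. Their unstable manifolds are one-dimensional, so the variational equation has only one bounded solution up to a factor.

In this situation the theorem of Palmer [13], in its heteroclinic form [14], applies. The Melnikov function is the obstruction to a bounded solution of the first-order equation in $\epsilon$. For small $\epsilon$, a simple zero gives a transversal connection, and the absence of zeros excludes nearby connections.

The first-order wheel motion is $Q_1+Q_2$, the sum of the bounded responses to $f(y^*)$ and to $\hat A\sin\omega(t+t_0)$. The remaining solvability condition gives

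$$
\mathcal M(t_0)=\int_{-\infty}^\infty\dot y^*\big(\hat A\sin\omega(t+t_0)-\hat c\dot y^*-\ddot Q_1-\ddot Q_2\big)\,\mathrm dt .
$$

Integration by parts and the wheel equation yield

$$
\int\dot y^*\ddot Q_1\,\mathrm dt=\int f(y^*)\dot Q_1\,\mathrm dt=\hat d\int\dot Q_1^2\,\mathrm dt .
$$

The Fourier transform of $\dot y^*$ is $\sqrt2\pi\nu/\sinh(\pi\nu/\sqrt2)$, and $\int(\dot y^*)^2\,\mathrm dt=2\sqrt2/3$. Using $f(y^*)=-\ddot y^*$ and Parseval's identity, we obtain

$$
\epsilon\mathcal M(t_0)=D\Big(\frac a{a_M}\sin(\omega t_0+\phi)-1\Big)
$$

with a constant phase $\phi$. The reverse connection follows by symmetry. A transversal cycle gives a transversal homoclinic orbit [15], and hence a horseshoe. ∎

The first term of $D$ corresponds to the curve of [5]. The second is the energy lost in the tyre during one passage, and it does not vanish with $c$.

## 3 Analysis of regular and transient motions

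### 3.1 Neighbourhoods of the equilibria

Let $A<F_f$, and extend $z_-,z_0,z_+$ to negative loads by symmetry. Near each saddle choose affine coordinates $(\chi,\psi)\in\mathbb R\times\mathbb R^3$, smooth in $F\in[-A,A]$, in which the linearization is

$$
\dot\chi=\lambda\chi,\qquad \dot\psi=B\psi,\qquad \lambda\ge\lambda_0>0,\qquad \psi\cdot B\psi\le-\lambda_0|\psi|^2 .
$$

We orient $\chi$ so that $y$ increases along its axis. Define the blocks

$$
N_\pm(F)=\{|\chi|\le r,\ |\psi|\le r\},
$$

with *right* and *left faces* $\chi=r$ and $\chi=-r$. We choose them so that $N_-(F)=-N_+(-F)$. Let $N_0(F)$ be an open ball of radius $r$ about $z_0$, in coordinates in which the linear flow contracts.

When $F=F(t)$, these coordinates obey the linear equations up to nonlinear terms with Lipschitz constant $O(r)$ and terms of size $O(\omega)$. Taking $r$ small, and then $\omega$ small, gives three standard properties.

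* A solution can leave a moving block only through its left or right face, and it does so transversally. The first exit time is therefore continuous, with values in $[0,\infty]$.
* Each of the three disjoint moving sets contains exactly one solution for all times, by the contraction principle for equations with an exponential dichotomy [16]. These solutions $p_\pm,p_0$ are periodic and hyperbolic.
* The set $N_0(F(t))$ is forward invariant, and every solution in it tends to $p_0$.

By Lemma 2(d), neither branch of $W^u(z_+)$ returns to $z_+$. We may therefore also require that, at $F=0$, this manifold meets $N_+(0)$ only in its local arc, on which $|\psi|\le r/2$.

We repeatedly use the following consequence of the Arzelà–Ascoli theorem. Along a sequence $\omega\to0$, time translates of uniformly bounded solutions have a subsequence converging locally uniformly to a solution of the frozen system. We call it a *frozen limit*.

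### 3.2 Regular motions: proof of Theorem 1(i) and (iii)

Let $A<F_c$. We claim that for small $\omega$ the only solutions that are bounded on $\mathbb R$ and avoid $N_0(F(t))$ are $p_\pm$.

Any other such solution lies outside both blocks at some time. Suppose that such solutions exist along a sequence $\omega\to0$. By Lemma 1(c) we can take a frozen limit at those times. It is bounded on $\mathbb R$, is nonconstant, avoids $N_0$, and has a load $\bar F$ with $|\bar F|\le A$. By symmetry we may assume that $\bar F\ge0$. By Lemma 2 it runs from $z_-$ to $z_+$, so $\Gamma_{\bar F}$ is a connection. This contradicts $A<F_c$.

A solution that does not escape is bounded in forward time by Lemma 1(b). If it enters $N_0(F(t))$, it tends to $p_0$. Otherwise its limit set consists of bounded entire solutions that avoid $N_0(F(t))$, so it tends to $p_-$ or $p_+$. The claim also excludes connections between the saddles. This proves (i).

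For (iii), keep the three neighbourhoods fixed at $F=0$. The load is then a perturbation of size $O(A)$, whatever its frequency, and the properties in Sec. 3.1 hold for small $A$ uniformly in $c\in[0,\bar c]$. Repeat the argument along a sequence with $A\to0$, convergent $c$ and arbitrary $\omega$. The limit would connect the saddles at $F=0$. This is impossible, because they have equal energy. ∎

### 3.3 Chaotic motions: proof of Theorem 1(ii)

Let $\tau=\pi/\omega$, and let $\varphi$ be the solution map from time 0 to time $\tau$. On this interval $F\ge0$, and $F(0)=F(\tau)=0$. Write $N_\pm=N_\pm(0)$. A *crossing* of a block is a path in it that joins its left and right faces.

Choose loads $0<F_1<F_2<A$ such that $\Gamma_{F_1}$ is captured and $\Gamma_{F_2}$ escapes. Define $0<t_1<t_2<\tau/2$ by $F(t_i)=F_i$. We use four sets of initial states.

* $K_1\subset N_-$: the solution first leaves $N_-(F(t))$ through the right face at a time in $[t_1,t_2]$, avoids $T_\pm$ up to time $\tau$, and is then in $N_+$.
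* $K_2\subset N_-$: the same, with the exit time in $[\tau-t_2,\tau-t_1]$.
* $K_3\subset N_-$: the solution stays in $N_-(F(t))$ on $[0,\tau]$.
* $K_4\subset N_+$: the solution stays in $N_+(F(t))$ on $[0,\tau]$.

These sets are compact and pairwise disjoint.

**Lemma 3.** *For small $\omega$, every crossing of $N_-$ has subpaths in $K_1,K_2,K_3$ that $\varphi$ maps to crossings of $N_+,N_+,N_-$, respectively. Every crossing of $N_+$ has a subpath in $K_4$ that is mapped to a crossing of $N_+$.*

*Proof. Step 1: exit times.* Parametrize a crossing from left to right. The parameters whose solutions exit through the left face and through the right face form two disjoint open sets.

Take the first parameter with a right exit by time $\tau$, and the last preceding one with a left exit by time $\tau$. At both of them the exit time is exactly $\tau$, and between them it is larger. This gives the subpaths in $K_3$ and $K_4$.

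Now consider a crossing of $N_-$, and the component of the right-exit set that contains its right endpoint. On this component the exit time takes every value in $[0,\infty)$. So there is a subpath with right exits at times in $[t_1,t_2]$, whose ends have exit times $t_1$ and $t_2$. The same holds for $[\tau-t_2,\tau-t_1]$.

*Step 2: the ends of these subpaths.* Consider solutions with a right exit at time $t_i$ or $\tau-t_i$. As $\omega\to0$, a frozen limit at the exit time stays in $N_-(F_i)$ in the past and reaches the right face. It is therefore $\Gamma_{F_i}$.

This orbit enters $N_0$ for $i=1$, and $T_+$ for $i=2$, after a finite time. The time left until $\tau$ is at least $t_1$, which tends to infinity. Hence, for small $\omega$, one end of each subpath is captured before time $\tau$ and the other escapes before time $\tau$.

*Step 3: the state at time $\tau$.* Consider all solutions from $N_-$ that exit at a time in $[t_1,\tau-t_1]$ and avoid $T_\pm$ on $[0,\tau]$. By Lemma 1(b) they stay in a compact set $K$ that does not depend on $\omega$. Let

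$$
\Sigma=K\cap\big(\{z_0\}\cup W^u(z_+)\big)\qquad\text{at }F=0,
$$

where $W^u(z_+)$ includes $z_+$. We show that the distance from $z(\tau)$ to $\Sigma$ tends to zero uniformly as $\omega\to0$.

A frozen limit at time $\tau$ is bounded in the past, so it tends backwards to an equilibrium. It suffices to exclude $z_-$. In that case there would be times $t'$, later than the exit time, with $z(t')-z_-(F(t'))\to0$. Let $t''$ be the last time before $t'$ at which the solution lies on the boundary of $N_-(F(t))$. Then $t''\ge t_1\to\infty$. Also $t'-t''\to\infty$, since a frozen solution cannot reach an equilibrium in finite time.

A frozen limit at $t''$ is thus a bounded nonconstant entire solution that tends to $z_-$ in forward time, at a load $\bar F\ge0$. It must come from an equilibrium of higher energy. By Lemma 2(c) there is none.

*Step 4: the new crossing.* The set $\Sigma\setminus\operatorname{int}N_+$ consists of two disjoint compact parts. One contains $z_0$ and lies in $|y|<1$, and the other lies in $y>1$. They meet $N_+$ only in its left and right face, respectively, at points with $|\psi|\le r/2$.

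A sufficiently small closed neighbourhood of $\Sigma$, with $\operatorname{int}N_+$ removed, therefore splits into disjoint compact sets $V_L$ and $V_R$. We may assume that $V_L\subset\{|y|<2\}$, that $V_R$ misses $N_0(0)$, and that $V_L$ and $V_R$ meet $N_+$ only in the corresponding faces.

Follow either subpath of Step 1 from its captured end. The parameters whose solutions enter $T_+\cup T_-$ by time $\tau$ form a nonempty open set. Stop at the infimum of this set. Up to and including that parameter, Step 3 applies, so for small $\omega$ the image under $\varphi$ lies in $V_L\cup N_+\cup V_R$.

The image starts in $N_0(0)$, and hence in $V_L$. By continuous dependence and forward invariance it ends in the closure of $T_+\cup T_-$, and hence in $V_R$. Between its last point in $V_L$ and its next point in $V_R$ it is a crossing of $N_+$. The corresponding subpath lies in $K_1$ or $K_2$. ∎

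By symmetry the period map is $G^2$, where $G=-\varphi$. Lemma 3 says that $G$ carries crossings along the following edges:

$$
N_-\xrightarrow{K_1}N_-,\qquad N_-\xrightarrow{K_2}N_-,\qquad N_-\xrightarrow{K_3}N_+,\qquad N_+\xrightarrow{K_4}N_- .
$$

Taking nested subpaths, we realize every finite walk in this graph. By compactness, every two-sided infinite walk is realized by an orbit of $G$.

The points whose full orbits stay in $K_1\cup\dots\cup K_4$ form a compact invariant set. The sets $K_i$ are disjoint and compact, so the itinerary is a continuous map onto the edge shift. The matrix of the graph has spectral radius $1+\sqrt2$. Hence $G^2$ has entropy at least $2\ln(1+\sqrt2)$.

Finally, after any finite walk, and one further edge if necessary, the image is a crossing of $N_-$. By Steps 1 and 2 it contains both a captured point and an escaping point. ∎

## 4 Summary and Conclusions

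We have obtained a criterion for chaos in the two DOF quarter-car model with the coupling retained in full. For long road waves the response is regular when $a\omega^2<F_c$, and it contains a horseshoe when $F_e<a\omega^2<2/(3\sqrt3)$. The critical loads are determined by a single unstable orbit of the autonomous system. They coincide when the first connection is transversal, and they tend to the value (7) for a stiff tyre. Condition (5) guarantees the chaotic window for every mass ratio and every positive tyre damping. In this window, arbitrarily long chaotic transients can end either in the stable periodic response or in escape.

At every frequency, the amplitude needed to connect the saddles stays bounded away from zero as the suspension damping vanishes. A critical curve proportional to that damping therefore cannot hold. For a heavy wheel it is replaced by Eq. (8).

The results have some limits. The frequency bounds in Theorem 1(i) and (ii) and the constant $A_0$ come from compactness and are not explicit. We have not proved $F_c=F_e$ for all parameters, and the horseshoe is not claimed to be an attractor. Locating the threshold at a finite frequency and an arbitrary mass ratio remains open.
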